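\documentclass[10pt,a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\zA}{\zeta_{\mathcal{A}}}
\newcommand{\zS}{\zeta_{\mathcal{S}}}
\newcommand{\zf}{\zeta_{\mathcal{A}}^{\mathrm{f}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The Kaneko--Zagier spanning conjecture for triple FMZV's]
{On triple finite multiple zeta values, \\ and a spanning conjecture of Kaneko and Zagier}
\author{Claude}
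\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneko and Zagier conjectured that the triple finite multiple zeta values of even weight $k$ are spanned by the values $\zA(1,j,k-1-j)$ with $j\le k/2-2$. We prove this whenever $k$ is not divisible by $8$. In these weights we extract from the same family an explicit basis of the formal finite, and of the motivic symmetric, multiple zeta values of depth at most four. For $k$ divisible by $8$ we obtain the weaker statement that $j\le 2k/3-1$ suffices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{finite multiple zeta value} (FMZV) attached to $k_1,\ldots,k_d\in\Z_{\ge1}$ is
\[
\zA(k_1,\ldots,k_d)\coloneqq\bigg(\sum_{0<n_1<\cdots<n_d<p}\frac{1}{n_1^{k_1}\cdots n_d^{k_d}}\bmod p\bigg)_p
\in\prod_p\F_p\Big/\bigoplus_p\F_p\,.
\]
Its \emph{depth} is $d$, and its \emph{weight} is $k_1+\cdots+k_d$. Kaneko and Zagier \cite{KZ} predict that FMZV's obey exactly the same relations as the \emph{symmetric multiple zeta values}
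\begin{equation}\label{eqn:sym}
\zS(k_1,\ldots,k_d)\coloneqq\sum_{i=0}^d(-1)^{k_{i+1}+\cdots+k_d}\zeta(k_1,\ldots,k_i)\,\zeta(k_d,\ldots,k_{i+1}) \bmod \zeta(2)\,,
\end{equation}
where $\zeta$ denotes the shuffle-regularised multiple zeta value (MZV). By a theorem of Yasuda \cite{yasuda}, the latter span all MZV's modulo $\zeta(2)$.

In even weight $k$, the values of depth one and two vanish. Depth three is the first interesting case, and it already involves the space $S_k$ of cusp forms of weight $k$ for $\mathrm{SL}_2(\Z)$. Kaneko and Zagier proposed the following generators.

\begin{Conj}[Kaneko--Zagier {\cite[Conjecture 1(1)]{KZ}}]\label{conj:KZ}
For even $k\ge4$, the triple FMZV's of weight $k$ are spanned over $\Q$ by
\[
\zA(1,j,k-1-j)\,,\qquad 1\le j\le k/2-2\,.
\]
\end{Conj}

Several neighbouring statements are known. Kina \cite[Section 5]{kina} showed that the values $\zA(1,j,k-1-j)$ span when $j$ runs over the whole range $1\le j\le k-2$. Bachmann and Risan \cite{BR} proved that the \emph{formal} FMZV's $\zf$ of weight $k$ and depth at most four span a space of dimension $k/2-2-\dim S_k$, and gave generators of depth four for it. The second part of the conjecture of Kaneko and Zagier, a list of relations among the values above, was proved by Bachmann \cite[Theorem 5.49]{bachmann}. He records the spanning statement as open \cite[Conjecture 5.50]{bachmann}.

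Our main result settles Conjecture \ref{conj:KZ} for three of the four even residue classes of $k$ modulo $8$, and says which generators are redundant. Put
\[
J_k\coloneqq\{\,1\le j\le k/2-2 \mid j\text{ is odd, or }j<k/3\,\}\,.
\]

\begin{Thm}[Theorem \ref{thm:basis} below]\label{thm:intro:basis}
Let $k\ge4$ be even and not divisible by $8$. Then every FMZV of weight $k$ and depth at most four is a $\Q$-linear combination of
\[
\zA(1,j,k-1-j)\,,\qquad j\in J_k\,.
\]
In particular, Conjecture \ref{conj:KZ} holds in weight $k$. The same is true for symmetric MZV's. For formal FMZV's, and for motivic symmetric MZV's, these elements are a basis.
\end{Thm}

For example, in weight $20$ the basis is indexed by $j=1,\ldots,7$, and in weight $28$ by $j=1,\ldots,9,11$. \medskip

We do \emph{not} prove Conjecture \ref{conj:KZ} when $8\mid k$. For these weights we have the following weaker result.

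\begin{Thm}[Theorem \ref{thm:all} below]
Let $k\ge4$ be even. Then the FMZV's of weight $k$ and depth at most four are spanned by $\zA(1,j,k-1-j)$ with $1\le j\le\lfloor2k/3\rfloor-1$.
\end{Thm}

The general strategy is that of Deligne \cite{deligne} and Brown \cite{brown12}: one pairs the candidate generators with motivic derivations, and studies the resulting matrix $2$-adically. After recalling the framework in Section \ref{sec:framework}, we compute this matrix in Section \ref{sec:eval}. It is singular in general, because of period polynomials. In Section \ref{sec:reduction} we remove these, and are left with a square linear system of size $\lfloor(k-2)/4\rfloor$. This system is still highly degenerate modulo $2$, so we use its $\mathfrak{S}_3$-symmetry to analyse it to higher order. Working modulo $4$ suffices for $k\equiv2\pmod4$ (Section \ref{sec:two}). For $k\equiv4\pmod 8$ (Section \ref{sec:four}) one direction survives modulo $8$, and we exclude it by means of an explicit solution modulo $k-4$. The two theorems are deduced in Section \ref{sec:basis}.

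\section{Formal and motivic framework}\label{sec:framework}

This section lists the results which we use without proof. Throughout, $k\ge4$ is even.

\subsection{Formal finite multiple zeta values}

The algebra of formal FMZV's is spanned by symbols $\zf(k_1,\ldots,k_d)$, subject only to the stuffle product and to the linear shuffle relations of Kaneko and Zagier; see \cite[Section 3]{BR}. These include the reversal relation
\begin{equation}\label{eqn:rev}
\zf(k_d,\ldots,k_1)=(-1)^{k_1+\cdots+k_d}\zf(k_1,\ldots,k_d)\,,
\end{equation}
so in even weight the convention for the order of summation is irrelevant. Write $\mathcal{F}_k$ for the span of the formal FMZV's of weight $k$ and depth at most four.

\begin{Thm}[Bachmann--Risan {\cite[Main Theorem C]{BR}}]\label{thm:BR}
For even $k\ge4$ we have $\dim_\Q\mathcal{F}_k=k/2-2-\dim S_k$.
\end{Thm}

Both $\zA$ and $\zS$ satisfy the defining relations. More generally, so do the expressions \eqref{eqn:sym} built from any solution of the extended double shuffle relations \cite[Main Theorem A]{BR}. Motivic MZV's are such a solution \cite{goncharov,souderes}. Let $\Hbar$ be the algebra of motivic MZV's modulo $\zeta^\mot(2)$, and define $\zS^\mot(k_1,\ldots,k_d)\in\Hbar$ by \eqref{eqn:sym}. We then have well-defined $\Q$-linear maps
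\begin{equation}\label{eqn:real}
\zf\mapsto\zA\,,\qquad\zf\mapsto\zS\,,\qquad\zf\mapsto\zS^\mot\,.
\end{equation}

\subsection{Motivic derivations}

We refer to \cite{DG,brown12,brown21} for the following. The algebra $\Hbar$ is the ring of functions on a pro-unipotent group. A point $\gamma$ of this group determines a group-like series $\Phi_\gamma$ in non-commuting letters $e_0,e_1$, in which $e_0^{k_d-1}e_1\cdots e_0^{k_1-1}e_1$ has coefficient $(-1)^d\zeta^\mot(k_1,\ldots,k_d)(\gamma)$. The group acts on $\Q\langle\!\langle e_0,e_1\rangle\!\rangle$ by
\[
e_0\mapsto e_0\,,\qquad e_1\mapsto\Phi_\gamma^{-1}e_1\Phi_\gamma\,.
\]
Expressing $\Phi_\gamma^{-1}$ by the antipode gives the familiar formula (compare \cite{jarossay})
\begin{equation}\label{eqn:coeff}
(-1)^d\zS^\mot(k_1,\ldots,k_d)(\gamma)=\text{coefficient of }e_1e_0^{k_d-1}e_1\cdots e_0^{k_1-1}e_1\text{ in }\Phi_\gamma^{-1}e_1\Phi_\gamma\,.
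\end{equation}

Call the number of letters $e_1$ in a word its depth. For each odd $r\ge3$, the Lie algebra of the group contains an element of weight $r$, which acts by a derivation $D_r$ with the following properties.
\begin{itemize}
\item[i)] $D_r(e_0)=0$, and $D_r(e_1)=[e_1,\ad(e_0)^{r-1}e_1]+(\text{terms of depth}\ge3)$.
\item[ii)] $D_r(e_1)=[e_0+e_1,\eta_r]$ for some Lie polynomial $\eta_r$ of degree $r$.
\end{itemize}
Property ii) says that the action preserves the conjugacy class of the residue $-e_0-e_1$ at infinity.

\subsection{Period polynomials}

From now on $a,b,c$ are variables subject to
\[
a+b+c=0\,.
\]
The group $\mathfrak{S}_3$ permutes them, and the words \emph{invariant} and \emph{alternating} refer to this action. For a polynomial $F(x,y)$ we write $F_{ab}=F(a,b)$, $F_{ca}=F(c,a)$ and so on, and we put $F^t(x,y)=F(y,x)$. We call $F$ \emph{symmetric} if $F^t=F$.

\begin{Def}
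Let $V_k$ be the $\Q$-span of the monomials $x^{r-1}y^{s-1}$ with $r,s\ge3$ odd and $r+s=k$. The space of \emph{restricted even period polynomials} is
\[
W_k\coloneqq\{F\in V_k\mid F^t=-F\,,\ F_{ab}+F_{bc}+F_{ca}=0\}\,.
\]
\end{Def}

We have $\dim V_k=k/2-2$. By the Eichler--Shimura--Manin theorem (see \cite{GKZ,brown21}),
\begin{equation}\label{eqn:dimW}
\dim W_k=\dim S_k=\lfloor k/4\rfloor-\lceil k/6\rceil\,.
\end{equation}
Since $V_4=0$ and $\mathcal{F}_4=0$, there is nothing to prove in weight $4$. We assume $k\ge6$ in the proofs.

\section{\texorpdfstring{Evaluation of the derivations on $\zS^\mot(1,j,k-1-j)$}{Evaluation of the derivations}}\label{sec:eval}

\begin{Def}
Let $F=\sum n_{r,s}x^{r-1}y^{s-1}\in V_k$. The element $\sum n_{r,s}D_sD_r$ of the enveloping algebra is a linear form on $\Hbar$. Let $\lambda_F$ be its pullback to $\mathcal{F}_k$ under \eqref{eqn:real}, and put
\[
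\ell_j(F)\coloneqq\lambda_F\big(\zf(1,j,k-1-j)\big)\,,\qquad
Z_F\coloneqq b\sum_{j=1}^{k-2}\ell_j(F)\,a^{j-1}(-b)^{k-2-j}\,.
\]
\end{Def}

Thus $a^N$ divides $Z_F$ if and only if $\ell_1(F)=\cdots=\ell_N(F)=0$. The forms $\ell_j$ give the following criterion.

\begin{Lem}\label{lem:criterion}
Let $J\subseteq\{1,\ldots,k-2\}$. Suppose that every $F\in V_k$ with $\ell_j(F)=0$ for all $j\in J$ lies in $W_k$. Then the elements $\zf(1,j,k-1-j)$, $j\in J$, span $\mathcal{F}_k$.
\end{Lem}

\begin{proof}
The dimension of their span is at least the rank of $F\mapsto(\ell_j(F))_{j\in J}$. This rank is at least $\dim V_k-\dim W_k$, which equals $\dim\mathcal{F}_k$ by Theorem \ref{thm:BR} and \eqref{eqn:dimW}.
\end{proof}

Introduce the commuting operators
\[
\alpha F\coloneqq\partial_x(xF)\,,\qquad\beta F\coloneqq\partial_y(yF)\,.
\]
They multiply $x^{r-1}y^{s-1}$ by $r$ and by $s$ respectively. Hence they are invertible on $V_k$, where $\alpha+\beta=k$. Also $(\alpha F)^t=\beta(F^t)$.

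\begin{Prop}\label{prop:Z}
For $F\in V_k$ we have
\begin{equation}\label{eqn:Z}
Z_F=(\alpha F)_{bc}-(\alpha F)_{ba}+F_{ca}-F_{aa}+\frac ba\Big((\alpha F)_{ac}-(\alpha F)_{ab}+F_{ca}-F_{ba}\Big)\,.
\end{equation}
\end{Prop}

\begin{proof}
By linearity, take $F=f(x)g(y)$ with $f=x^{r-1}$ and $g=y^{s-1}$. Both are even functions. As usual, encode the word $e_0^{i_0}e_1e_0^{i_1}\cdots e_1e_0^{i_d}$ by the monomial $x_0^{i_0}\cdots x_d^{i_d}$. Then $[e_1,\ad(e_0)^{r-1}e_1]$ becomes $f(x_1-x_2)-f(x_0-x_1)$.

Comparing properties i) and ii), we see that $\eta_r$ has no terms of depth less than two, and that its depth two part is
\[
\frac{f(x_1-x_2)-f(x_0-x_1)}{x_0-x_2}\,.
\]
So $[e_1,\eta_r]$ starts in depth three. At $x_0=x_3=0$, its depth three part equals
\[
T_f(x_1,x_2)=\frac{f(x_2)-f(x_1-x_2)}{x_1}+\frac{f(x_1-x_2)-f(x_1)}{x_2}\,.
\]

Now $D_sD_r(e_1)=[e_0,D_s\eta_r]+D_s[e_1,\eta_r]$. The first summand contains no word which both begins and ends with $e_1$. The depth four part of the second summand involves only the leading terms of $D_s$ and $\eta_r$. Therefore \eqref{eqn:coeff} and \eqref{eqn:rev} give
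\[
\sum_{k_1+k_2+k_3=k}\lambda_F\big(\zf(k_1,k_2,k_3)\big)x_1^{k_1-1}x_2^{k_2-1}x_3^{k_3-1}
=\sum_{i=1}^3\big(g(x_{i-1}-x_i)-g(x_i-x_{i+1})\big)T_f(\widehat{x_i})\,,
\]
where $x_0=x_4=0$, and $\widehat{x_i}$ stands for $(x_1,x_2,x_3)$ with $x_i$ omitted.

Substitute $(x_1,x_2,x_3)=(0,a,-b)$. Since $T_f(0,x)=(\alpha f)(x)/x$, we obtain
\[
\frac{Z_F}{b}=g(a)\Big(\frac{f(c)-f(b)}a+\frac{f(c)-f(a)}b\Big)
+\big(g(c)-g(a)\big)\frac{(\alpha f)(b)}b+\big(g(c)-g(b)\big)\frac{(\alpha f)(a)}a\,.
\]
Multiplying by $b$ gives \eqref{eqn:Z}.
\end{proof}

\begin{Eg}\label{eg:12}
For $k=12$, the values $\ell_j(F)$ with $j\le4$ are as follows.
\begin{center}
\begin{tabular}{c||r|r|r|r}
$F$ & $j=1$ & $j=2$ & $j=3$ & $j=4$\\\hline\hline
$x^2y^8$ & $-3$ & $24$ & $-108$ & $252$\\
$x^4y^6$ & $-5$ & $30$ & $-75$ & $100$\\
$x^6y^4$ & $-7$ & $28$ & $-42$ & $28$\\
$x^8y^2$ & $-9$ & $18$ & $-9$ & $36$
\end{tabular}
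\end{center}
This matrix has rank three. The relation between its rows is given by the period polynomial $x^2y^2(x^2-y^2)^3$. As $\dim\mathcal{F}_{12}=3$, the relation between its columns yields
\[
20\,\zf(1,1,10)+10\,\zf(1,2,9)+4\,\zf(1,3,8)+\zf(1,4,7)=0\,.
\]
\end{Eg}

\section{Removing the period polynomials}\label{sec:reduction}

Write $Z_F^{\,*}$ for the image of $Z_F$ under the transposition $b\leftrightarrow c$.

\begin{Lem}\label{lem:Zprops}
Let $F\in V_k$.
\begin{itemize}
\item[i)] If $F\in W_k$, then $Z_F=0$.
\item[ii)] With $\Pi=\alpha F-(\alpha F)^t$, we have $Z_F-Z_F^{\,*}=\Pi_{ab}+\Pi_{bc}+\Pi_{ca}$.
\item[iii)] If $a^N\mid Z_F$ and $3N+3>k-2$, then $Z_F=Z_F^{\,*}$.
\end{itemize}
\end{Lem}

\begin{proof}
For i), let $F$ be antisymmetric. Then \eqref{eqn:Z} reads
\[
Z_F=(\alpha F)_{bc}+\big((\beta F)_{ab}-b(\partial_xF)_{ab}\big)+\big(F_{ca}-b(\partial_yF)_{ca}\big)\,.
\]
This is the derivative of $b(F_{bc}+F_{ab}+F_{ca})$ with respect to $b$, with $c$ held fixed. It therefore vanishes for $F\in W_k$.

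For ii), subtract from \eqref{eqn:Z} its image under $b\leftrightarrow c$, and use $b+c=-a$. The terms without $\alpha$ cancel, and what remains is
\[
(\alpha F)_{bc}-(\alpha F)_{cb}+(\alpha F)_{ca}-(\alpha F)_{ba}+(\alpha F)_{ab}-(\alpha F)_{ac}\,.
\]

For iii), note that $Z_F-Z_F^{\,*}$ is alternating by ii), and divisible by $a^N$. So it is divisible by $(abc)^N(a-b)(b-c)(c-a)$, whose degree exceeds $k-2$.
\end{proof}

\begin{Def}[The operator $\Xi$]\label{def:Xi}
Let $Q(x,y)$ be symmetric, homogeneous of degree $k-2$, and divisible by $xy$. Put $P=\alpha\beta Q$, and
\begin{gather*}
\Theta\coloneqq aP_{bc}+bP_{ca}+cP_{ab}\,,\qquad
H\coloneqq b(\alpha Q)_{ab}+c(\alpha Q)_{ac}\,,\\
G\coloneqq bc\,Q_{bc}+ca\,Q_{ca}+ab\,Q_{ab}\,.
\end{gather*}
Both $\Theta$ and $H$ are divisible by $a$, and we set
\[
\Xi(Q)\coloneqq(\Theta-H)/a\,.
\]
\end{Def}

We do not require $Q$ to be even here; this freedom is used in Lemma \ref{lem:approx}. There is a second expression for $\Xi$, in which $b,c$ are regarded as the independent variables.

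\begin{Lem}\label{lem:Xi2}
We have $\Xi(Q)=\partial_b\partial_cG-kH/a$.
\end{Lem}

\begin{proof}
Let $K=xyQ$, so that $\partial_xK=y\,\alpha Q$ and $\partial_x\partial_yK=P$. Euler's identity for $\partial_xK$ gives $x\,\partial_x^2K=(k-1)y\,\alpha Q-yP$. Hence
\[
\partial_b\partial_cK_{bc}=P_{bc}\,,\qquad
\partial_b\partial_cK_{ab}=(\partial_x^2K-P)_{ab}=\frac{cP_{ab}+(k-1)\,b\,(\alpha Q)_{ab}}a\,,
\]
and similarly for $K_{ac}$. Adding up, we find $\partial_b\partial_cG=(\Theta+(k-1)H)/a$.
\end{proof}

\begin{Prop}\label{prop:reduction}
Let $k/2-2\le N\le k-2$, and let $F\in V_k$ satisfy $a^N\mid Z_F$. Then $F\in\beta Q+W_k$ for some symmetric $Q\in V_k$ with $a^N\mid\Xi(Q)$.
\end{Prop}

\begin{proof}
We have $3N+3>k-2$. By parts ii) and iii) of Lemma \ref{lem:Zprops}, the antisymmetric polynomial $\Pi=\alpha F-(\alpha F)^t$ lies in $W_k$. Moreover
\[
\alpha\Pi-(\alpha\Pi)^t=(\alpha+\beta)\Pi=k\Pi\,.
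\]
Replacing $F$ by $F-\Pi/k$ does not change $Z_F$, and makes $\alpha F$ symmetric. Then $Q=(\alpha\beta)^{-1}\alpha F$ is symmetric, and $F=\beta Q$.

Now substitute $\alpha F=P$, $F_{ca}=(\alpha Q)_{ac}$ and $F_{ba}=(\alpha Q)_{ab}$ into \eqref{eqn:Z}. Using $1+b/a=-c/a$, we get
\[
Z_F=\Xi(Q)-F_{aa}\,.
\]
Since $F_{aa}$ is a multiple of $a^{k-2}$, the claim follows.
\end{proof}

The polynomial $\Xi(Q)$ has even degree and is fixed by $b\leftrightarrow c$. It is therefore a polynomial in $a^2$ and $bc$. Consequently
\begin{equation}\label{eqn:M}
a^{k/2-2}\mid\Xi(Q)\iff a^{2M}\mid\Xi(Q)\,,\qquad\text{where }M\coloneqq\lfloor(k-2)/4\rfloor\,.
\end{equation}
These are $M$ linear conditions on the $M$-dimensional space of symmetric $Q\in V_k$. The next two sections show that they force $Q=0$ when $8\nmid k$.

\section{\texorpdfstring{Weights $k\equiv2\pmod4$}{Weights congruent to 2 modulo 4}}\label{sec:two}

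A polynomial is called \emph{integral} if its coefficients lie in $\Z_{(2)}$. Ideals such as $(4,a^N)$ are taken in $\Z_{(2)}[a,b]$. The quotient of this ring by $a^N$ is torsion-free, so $2f\in(2n,a^N)$ implies $f\in(n,a^N)$ for integral $f$.

\subsection{Polynomials in characteristic two}

In $\F_2[a,b]$, put $A=a^2$, $B=b^2$, $C=c^2$ and $\omega=ab+bc+ca$. Then $\omega$ is invariant, and
\[
A+B+C=0\,,\qquad bc=\omega+A\,,\qquad ca=\omega+B\,,\qquad ab=\omega+C\,.
\]
The degree of an element of $\F_2[A,B]$ will mean its degree in $A,B$.

\begin{Lem}\label{lem:char2}
The following hold for homogeneous polynomials.
\begin{itemize}
\item[i)] Every $f\in\F_2[a,b]$ of even degree is uniquely $f_0+\omega f_1$, with $f_0,f_1\in\F_2[A,B]$. If $f$ is invariant, or divisible by $A^N$, then so are $f_0$ and $f_1$.
\item[ii)] Every $f\in\F_2[A,B]$ of odd degree is uniquely $Bu^2+Cv^2$, with $u,v\in\F_2[A,B]$. If $A^{2N}\mid f$, then $A^N$ divides $u$ and $v$.
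\item[iii)] If $f$ in ii) is invariant, then $f=Bu_C^2+Cu_B^2$, where $u_C$ is fixed by $A\leftrightarrow B$, the polynomials $u_A,u_B$ are its cyclic permutations, and $u_A+u_B+u_C=0$.
\end{itemize}
\end{Lem}

\begin{proof}
The polynomials of even degree form a free $\F_2[A,B]$-module with basis $1,bc$, and hence with basis $1,\omega$. Likewise, the elements of $\F_2[A,B]$ of odd degree form a free module over the subring of squares, with basis $B,C$. This gives i) and ii).

For iii), invariance under $B\leftrightarrow C$ shows that this transposition exchanges $u$ and $v$. Denote the effect of $A\leftrightarrow B$ by a tilde. Then
\[
f=A\tilde u^2+C\tilde v^2=B\tilde u^2+C(\tilde u+\tilde v)^2\,,
\]
so $\tilde u=u$ and $u+v+\tilde v=0$.
\end{proof}

\subsection{\texorpdfstring{The operator $\Xi$ modulo $4$}{The operator modulo 4}}

For an integral symmetric $Q\in V_k$, write $Q(x,y)=q(x^2,y^2)$. Let $q'$ be the derivative of $q$ in its first variable. The symbols $q_{AB}$, $q'_{AB}$, and so on, denote the corresponding elements of $\F_2[A,B]$. Note that $AB\mid q_{AB}$, and that Euler's identity reads
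\begin{equation}\label{eqn:euler}
Aq'_{AB}+Bq'_{BA}=(k/2-1)\,q_{AB}\,.
\end{equation}

\begin{Lem}\label{lem:mod4}
Let $k\ge6$ and $k\ne8$. Let $Q\in V_k$ be integral and symmetric, with $\Xi(Q)\in(4,a^{2M})$. Then
\begin{equation}\label{eqn:threeterm}
q_{AB}+q_{BC}+q_{CA}=0\,,
\end{equation}
and $q'_{AB}+q'_{AC}$ is invariant. Moreover $\frac12\Xi(Q)$ is integral. Its reduction modulo $2$ is divisible by $A^M$, and equals
\begin{equation}\label{eqn:half}
\Sigma_0+Cq'_{AB}+Bq'_{AC}+
\begin{cases}
q_{AB}+(\omega+C)\,q_{BC}/A&\text{if }k\equiv2\pmod4\,,\\
q_{BC}&\text{if }k\equiv0\pmod4\,,
\end{cases}
\end{equation}
for some invariant $\Sigma_0\in\F_2[A,B]$.
\end{Lem}

\begin{proof}
For odd $r,s$ we have $rs\equiv r+s-1\pmod4$, so $P\equiv(k-1)Q\pmod4$. Also $\alpha Q=Q+2x^2q'(x^2,y^2)$. Put $\Sigma=Q_{ab}+Q_{bc}+Q_{ca}$. Then Definition \ref{def:Xi} gives
\begin{equation}\label{eqn:Ximod4}
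\Xi(Q)\equiv\Sigma+(k-2)Q_{bc}+k\,\frac{cQ_{ab}+bQ_{ac}}a+2\big(ab\,q'_{AB}+ac\,q'_{AC}\big)\pmod4\,.
\end{equation}
Modulo $2$, the invariant polynomial $\Sigma$ is thus divisible by $a^{2M}$, and hence by $(abc)^{2M}$. Our assumption on $k$ ensures $6M>k-2$. So $\Sigma\equiv0\pmod2$, which is \eqref{eqn:threeterm}. It follows that $\frac12\Xi(Q)$ is integral, and lies in $(2,a^{2M})$.

Write $\frac12\Sigma\equiv\Sigma_0+\omega\Sigma_1\pmod 2$, with $\Sigma_0,\Sigma_1\in\F_2[A,B]$ invariant. Substitute $a^2=b^2+c^2+2bc$ into $\Sigma$. Modulo $4$, the result is $2bc\,(q'_{AB}+q'_{AC})$ plus a polynomial in $b^2,c^2$. Hence $\Sigma_1=q'_{AB}+q'_{AC}$.

Now divide \eqref{eqn:Ximod4} by $2$. We obtain \eqref{eqn:half} from the two identities
\begin{align*}
ab\,q'_{AB}+ac\,q'_{AC}&=\omega\Sigma_1+Cq'_{AB}+Bq'_{AC}\,,\\
\frac{c\,q_{AB}+b\,q_{AC}}a&=q_{AB}+\frac ba\,q_{BC}=q_{AB}+\frac{\omega+C}A\,q_{BC}\,,
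\end{align*}
of which the second uses \eqref{eqn:threeterm}.
\end{proof}

\begin{Prop}\label{prop:two}
Let $k\equiv2\pmod4$. If $Q\in V_k$ is symmetric and $a^{2M}\mid\Xi(Q)$, then $Q=0$.
\end{Prop}

\begin{proof}
It suffices to show that an integral solution $Q$ is divisible by $2$. Here $q$ has even degree $2M$.

The $\omega$-component of \eqref{eqn:half} shows that $A^{M+1}\mid q_{BC}$. Differentiating with respect to $B$, with $C$ fixed, gives $A^M\mid q'_{BC}$.

By invariance, $q'_{AB}+q'_{AC}=q'_{BA}+q'_{BC}$. Multiply this by $B$, and use $Bq'_{BA}=Aq'_{AB}$ from \eqref{eqn:euler}, to get
\[
Cq'_{AB}+Bq'_{AC}=Bq'_{BC}\equiv0\pmod{A^M}\,.
\]
So \eqref{eqn:half} now says that $A^M$ divides $q_{AB}+\Sigma_0$. This polynomial has degree $2M$ and is fixed by $A\leftrightarrow B$. Therefore
\[
q_{AB}=\Sigma_0+\varepsilon(AB)^M\,,\qquad\varepsilon\in\F_2\,.
\]
Permuting the variables and applying \eqref{eqn:threeterm}, we find
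\[
q_{AB}=q_{AC}+q_{BC}=\varepsilon\,C^M(A^M+B^M)\,.
\]
At $A=0$ the left hand side vanishes, while the right hand side is $\varepsilon B^{2M}$. Hence $\varepsilon=0$, and $q_{AB}=0$.
\end{proof}

\section{\texorpdfstring{Weights $k\equiv4\pmod8$}{Weights congruent to 4 modulo 8}}\label{sec:four}

In this section $k\ge12$ and $k\equiv4\pmod8$. Thus $M=k/4-1$ is even, and $q$ has odd degree $2M+1$. Put
\[
h\coloneqq2M\,,\qquad\text{so that }4\mid h\text{ and }k=2h+4\,.
\]
Let $\kappa(Q)$ denote the coefficient of $x^2y^{k-4}$ in $Q$.

\subsection{\texorpdfstring{Solutions modulo $8$}{Solutions modulo 8}}

\begin{Lem}\label{lem:mod8}
Let $Q\in V_k$ be integral and symmetric.
\begin{itemize}
\item[i)] If $\Xi(Q)\in(8,a^h)$ and $\kappa(Q)$ is even, then $2\mid Q$.
\item[ii)] If $\Xi(Q)\in(2^{n+2},a^h)$ for some $n\ge0$, and $\kappa(Q)=0$, then $2^n\mid Q$.
\end{itemize}
\end{Lem}

\begin{proof}
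Part ii) follows from i) by induction on $n$. We prove i) in two steps. \medskip

\emph{Step 1: $\Xi(Q)$ is divisible by $4$.} As $q$ has odd degree, $q'$ is a square modulo $2$. Write $q'\equiv\rho^2$, where $\rho$ is a polynomial of degree $M$ in two variables over $\F_2$. By \eqref{eqn:euler},
\begin{equation}\label{eqn:qrho}
q_{BC}=B\rho_{BC}^2+C\rho_{CB}^2\,.
\end{equation}
The polynomial $\tau=\rho_{AB}+\rho_{AC}$ is invariant, because its square is invariant by Lemma \ref{lem:mod4}.

Write $\Sigma_0=Bu_C^2+Cu_B^2$, as in Lemma \ref{lem:char2} iii). Then \eqref{eqn:half} becomes
\[
\tfrac12\Xi(Q)\equiv Bv_C^2+Cv_B^2\pmod2\,,\qquad v_C\coloneqq u_C+\rho_{AC}+\rho_{BC}\,,
\]
where $v_A,v_B$ are the cyclic permutations of $v_C$. By Lemma \ref{lem:char2} ii), we have $A^{M/2}\mid v_C$. Since $v_C$ has degree $M$ and is fixed by $A\leftrightarrow B$, it equals $\varepsilon(AB)^{M/2}$ with $\varepsilon\in\F_2$. Summing cyclically,
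\[
\tau=3\tau=v_A+v_B+v_C=\varepsilon\big((AB)^{M/2}+(BC)^{M/2}+(CA)^{M/2}\big)\,.
\]
At $A=0$ we have $B=C$, so $\tau$ vanishes, while the right hand side is $\varepsilon B^M$. Hence $\varepsilon=0$.

We conclude that $4\mid\Xi(Q)$, and that $\rho_{AB}=\rho_{AC}$. Denote this common value by $\rho_A$, and define $\rho_B,\rho_C$ likewise. \medskip

\emph{Step 2: the next order.} Expand $G=\sum_ig_ib^ic^{k-i}$. By \eqref{eqn:threeterm} and \eqref{eqn:qrho},
\[
G\equiv Aq_{BC}+Bq_{CA}+Cq_{AB}=(A\rho_A+B\rho_B+C\rho_C)^2\pmod2\,.
\]
This is a polynomial in $b^4,c^4$, so $g_i$ is even unless $4\mid i$. Thus $8\mid i(k-i)g_i$ for every even $i$. Lemma \ref{lem:Xi2} gives
\[
\tfrac14\,bc\,\Xi(Q)=\tfrac14\sum_ii(k-i)g_i\,b^ic^{k-i}-\frac k4\cdot\frac{bc\,H}a\,.
\]
Reduce this modulo $2$, and keep only the monomials with even exponents in $b$ and $c$. This operation is $\F_2[A,B]$-linear, so on the left we get a multiple of $A^M$. On the right, the sum contributes nothing, and $k/4$ is odd. Moreover
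\[
\frac{bc\,H}a\equiv\frac{B(C+bc)\,q_{AB}+C(B+bc)\,q_{AC}}A\pmod2\,,
\]
which contributes $BC(q_{AB}+q_{AC})/A=BC\,q_{BC}/A$.

In particular $A^M\mid q_{BC}$. By \eqref{eqn:qrho} and Lemma \ref{lem:char2} ii), we get $A^{M/2}\mid\rho_B$. But $\rho_B$ has degree $M$ and is fixed by $A\leftrightarrow C$, so $\rho_B=\varepsilon'(AC)^{M/2}$ with $\varepsilon'\in\F_2$. Hence
\[
q_{AB}=\varepsilon'\big(A(BC)^M+B(AC)^M\big)\,.
\]
The coefficient of $AB^{2M}$ here is $\varepsilon'$, so $\varepsilon'\equiv\kappa(Q)\equiv0\pmod2$.
\end{proof}

\subsection{An approximate solution}

The polynomial found at the end of the last proof lifts to a solution modulo $k-4=2h$. Define
\[
Q^\circ\coloneqq(x^2y^h+x^hy^2)(x^2-y^2)^M\,.
\]
This is a symmetric element of $V_k$, with $\kappa(Q^\circ)=1$.

\begin{Lem}\label{lem:approx}
We have $\Xi(Q^\circ)\in(2h,a^h)$.
\end{Lem}

\begin{proof}
We first compare $Q^\circ$ with the symmetric polynomial $Q^\flat=(x^2y^h+x^hy^2)(x+y)^h$, which is not even. We have $Q^\flat-Q^\circ=hE$, where
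\[
E=(x^2y^h+x^hy^2)(x+y)^M\sum_{j\text{ odd}}\frac1j\binom{M-1}{j-1}x^{M-j}y^j\,.
\]
This polynomial is integral. Since $M$ is even, only odd powers of $x$ occur in $E$ modulo $2$. So $\alpha E\equiv0$, and hence $\Xi(E)\equiv0\pmod2$. It is therefore enough to prove the lemma for $Q^\flat$, and we do so by Lemma \ref{lem:Xi2}.

We have $Q^\flat_{ab}=a^2(bc)^h+b^2(ac)^h$, so that
\[
G=-a^4(bc)^h-a^h\phi\,,\qquad\phi\coloneqq b^4c^h+b^hc^4\,.
\]
Modulo $2h$ we have $\partial_b\partial_c\big(a^4(bc)^h\big)\equiv12a^2(bc)^h$. Modulo $a^h$ we have
\[
\partial_b\partial_c(a^h\phi)\equiv h(h-1)a^{h-2}\phi-ha^{h-1}(\partial_b+\partial_c)\phi\,.
\]
This lies in $(2h,a^h)$, because $\phi$ is, modulo $2$, a square which vanishes at $a=0$. Thus
\[
\partial_b\partial_cG\equiv-12a^2(bc)^h\mod(2h,a^h)\,.
\]

Next, $(\alpha Q^\flat)_{ab}\equiv3a^2(bc)^h+b^2(ac)^h\pmod h$, which gives
\[
H/a\equiv-3a^2(bc)^h+a^{h-1}(b^3c^h+b^hc^3)\pmod h\,.
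\]
The last bracket vanishes at $c=-b$, so it is divisible by $a$. Since $k=2h+4$, we obtain $kH/a\equiv-12a^2(bc)^h$ modulo $(2h,a^h)$. The two contributions to $\Xi(Q^\flat)$ cancel.
\end{proof}

\subsection{Excluding the remaining direction}

For symmetric $Q\in V_k$, write $P=\alpha\beta Q=\sum_rp_rx^{r-1}y^{k-r-1}$. Set $\delta_r=k/2-r$, which is odd. In this subsection, the remaining sums run over odd $r$ with $3\le r<k/2$. Put
\[
\mu(Q)\coloneqq\sum_r(\delta_r^2-1)\,p_r\,.
\]
If $Q$ is integral, then $8\mid\mu(Q)$.

\begin{Lem}\label{lem:mu}
Let $Q\in V_k$ be symmetric.
\begin{itemize}
\item[i)] If $a^4\mid\Xi(Q)$, then $\mu(Q)=-6h(k-3)\kappa(Q)$.
\item[ii)] If $k\ge20$, then $4h\mid\mu(Q^\circ)$.
\end{itemize}
\end{Lem}

\begin{proof}
Put $b=e^t$ and $c=-e^{-t}$, so that $a=-2t+O(t^3)$. Then
\begin{equation}\label{eqn:Pdiag}
P_{bc}=2\sum_rp_r\cosh(2\delta_rt)=2\sum_rp_r+4t^2\sum_r\delta_r^2p_r+O(t^4)\,.
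\end{equation}
Up to $O(t^3)$, only the monomial $x^2y^{k-4}$ of $Q$ contributes to $\Xi(Q)-P_{bc}$. Its contribution is
\[
3\kappa(Q)\,a\Big((k-3)(cb^{k-4}+bc^{k-4})-(b^{k-3}+c^{k-3})\Big)=12(k-3)(k-4)\kappa(Q)\,t^2+O(t^4)\,.
\]
If $a^4\mid\Xi(Q)$, we conclude that
\[
\sum_rp_r=0\,,\qquad\sum_r\delta_r^2p_r=-3(k-3)(k-4)\kappa(Q)\,.
\]
This proves i).

For ii), suppose first that $M\ge6$. Then $(x+y)^4$ divides $\alpha\beta Q^\circ$, so both sums on the right of \eqref{eqn:Pdiag} vanish, and $\mu(Q^\circ)=0$. The remaining case is $M=4$, $k=20$, where $4h=32$. There $(p_3,p_5,p_7,p_9)=(51,-300,546,-297)$, and
\[
\mu(Q^\circ)=48\cdot51-24\cdot300+8\cdot546=-384=-12\cdot32\,.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:four}
Let $k\equiv4\pmod8$. If $Q\in V_k$ is symmetric and $a^{2M}\mid\Xi(Q)$, then $Q=0$.
\end{Prop}

\begin{proof}
Suppose $Q\ne0$, and scale it to be integral and not divisible by $2$. By Lemma \ref{lem:mod8} i), the coefficient $\kappa(Q)$ is a unit of $\Z_{(2)}$, so we may assume $\kappa(Q)=1$. Lemma \ref{lem:mu} i) then gives
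\begin{equation}\label{eqn:mu}
\mu(Q)=-2h\cdot3(k-3)\,.
\end{equation}

If $k=12$, then $\mu(Q)=8p_3=216$ by definition, whereas \eqref{eqn:mu} gives $-216$.

If $k\ge20$, consider $Q-Q^\circ$. It satisfies $\kappa(Q-Q^\circ)=0$, and $\Xi(Q-Q^\circ)\in(2h,a^h)$ by Lemma \ref{lem:approx}. By Lemma \ref{lem:mod8} ii), it is divisible by $h/2$. Hence $4h$ divides $\mu(Q-Q^\circ)$ in $\Z_{(2)}$. By Lemma \ref{lem:mu} ii), it also divides $\mu(Q)$. This contradicts \eqref{eqn:mu}, since $3(k-3)$ is odd.
\end{proof}

\section{A basis, and generators in every even weight}\label{sec:basis}

We now assemble the pieces. That the even indices $j\ge k/3$ are redundant reflects the relations conjectured by Kaneko and Zagier and proved by Bachmann \cite[Theorem 5.49]{bachmann}. We include the short argument that we need.

\begin{Thm}\label{thm:basis}
Let $k\ge4$ be even, with $8\nmid k$. Then the elements $\zf(1,j,k-1-j)$, $j\in J_k$, form a basis of $\mathcal{F}_k$. Their images under \eqref{eqn:real} span the finite, the symmetric, and the motivic symmetric MZV's of weight $k$ and depth at most four. In the motivic case they are linearly independent.
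\end{Thm}

\begin{proof}
Let $F\in V_k$ satisfy $\ell_j(F)=0$ for all $j\in J_k$. We claim that $\ell_j(F)=0$ for all $j\le k/2-2$. Otherwise, let $j$ be the least index with $\ell_j(F)\ne0$. Then $j$ is even, $3j\ge k$, and $a^{j-1}\mid Z_F$. Since $c\equiv-b\pmod a$,
\[
Z_F-Z_F^{\,*}\equiv2\,\ell_j(F)\,a^{j-1}b^{k-1-j}\not\equiv0\pmod{a^j}\,.
\]
This contradicts Lemma \ref{lem:Zprops} iii) with $N=j-1$.

Thus $a^{k/2-2}\mid Z_F$. By Proposition \ref{prop:reduction} and \eqref{eqn:M}, we have $F\in\beta Q+W_k$, where $Q$ is symmetric and $a^{2M}\mid\Xi(Q)$. Propositions \ref{prop:two} and \ref{prop:four} give $Q=0$. By Lemma \ref{lem:criterion}, the elements indexed by $J_k$ span $\mathcal{F}_k$, and so their images span as well.

There are $\lfloor k/4\rfloor-\lceil k/6\rceil$ even integers $j$ with $k/3\le j\le k/2-2$. By \eqref{eqn:dimW}, it follows that $\#J_k=\dim V_k-\dim W_k$. We have shown that $F\mapsto(\ell_j(F))_{j\in J_k}$ has at least this rank, so the forms $\ell_j$, $j\in J_k$, are linearly independent. Each $\lambda_F$ factors through $\Hbar$. Hence the elements $\zS^\mot(1,j,k-1-j)$, $j\in J_k$, are linearly independent, and so are their formal counterparts.
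\end{proof}

\subsection{Arbitrary even weight}

With a higher order of vanishing, a count of degrees replaces the $2$-adic arguments.

\begin{Thm}\label{thm:all}
Let $k\ge4$ be even, and put $N=\lfloor2k/3\rfloor-1$. Then $\mathcal{F}_k$ is spanned by $\zf(1,j,k-1-j)$ with $1\le j\le N$. The same therefore holds for finite and for symmetric MZV's.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:criterion} and Proposition \ref{prop:reduction}, we must show that a symmetric $Q\in V_k$ with $a^N\mid\Xi(Q)$ is zero.

Let $\nabla_a$ be the derivation sending $(a,b,c)$ to $(0,1,-1)$, and define $\nabla_b,\nabla_c$ by cyclic permutation. Checking on $a,b,c$, we see that $\nabla_a+\nabla_b+\nabla_c=0$, and that
\[
(b-c)\nabla_a+(c-a)\nabla_b+(a-b)\nabla_c
\]
is three times the Euler operator. Put
\[
Y_a\coloneqq\nabla_a\big(a\,\Xi(Q)\big)=\nabla_a\Theta-P_{ab}+P_{ac}\,,
\]
and let $Y_b,Y_c$ be its cyclic permutations. Then $Y_a$ has degree $k-2$ and is divisible by $a^{N+1}$. As $\Theta$ is invariant of degree $k-1$, and $P$ is symmetric, we have
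\begin{equation}\label{eqn:Y}
Y_a+Y_b+Y_c=0\,,\qquad(b-c)Y_a+(c-a)Y_b+(a-b)Y_c=3k\,\Theta\,.
\end{equation}

By the first equation, the Jacobian determinants of $(Y_a,Y_b)$ and of $(Y_b,Y_c)$ coincide. This determinant is therefore divisible by $(abc)^N$. Its degree is $2k-6<3N$, so it vanishes. If $Y_a$ were non-zero, the three non-zero forms $Y_a,Y_b,Y_c$ would be proportional. Then $(abc)^{N+1}$ would divide $Y_a$, which is impossible for degree reasons.

So $Y_a=Y_b=Y_c=0$, and the second equation of \eqref{eqn:Y} gives $\Theta=0$. Now $Y_a=0$ says that $P(a,b)=P(a,c)=P(a,a+b)$. Hence $P$ does not depend on its second variable. As $P\in V_k$, this forces $P=0$, and so $Q=0$.
\end{proof}

\begin{Rem}[Weights divisible by $8$]
For $8\mid k$, Conjecture \ref{conj:KZ} would follow in the same way from the non-singularity of the square system \eqref{eqn:M}. We have not established this. Step 2 of Lemma \ref{lem:mod8} recovers $Q$ modulo $2$ from the term $kH/a$ of Lemma \ref{lem:Xi2}. When $2^n\mid k$, that term is invisible modulo $2^n$, so this argument would have to be carried to a precision which grows with the power of $2$ dividing $k$.
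\end{Rem}

\end{document}
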